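\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\curl}{\operatorname{\mathbf{curl}}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
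\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}

\title{An elementary approach to the spectrum of\\ bent and twisted electromagnetic waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a perfectly conducting waveguide with a simply connected Lipschitz cross-section,
whose curvature tends to zero and whose twist tends to a constant at infinity. Briet, Cassier,
Ourmi\`eres-Bonafos and Zaccaron proved that the essential spectrum of its Maxwell operator is
that of the constantly twisted guide, and consists of the origin and two symmetric half-lines.
We give a short proof of the whole theorem under the same hypotheses. Everything is deduced from
the empty straight guide, whose Maxwell operator is a direct sum of explicit $3\times3$ matrix
symbols. The three main tools of the original proof are not used: Filonov's theorem on
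anisotropic cylinders, the Maxwell compactness theorem and the meromorphic Fredholm theorem.
The same computation also gives the criterion of these authors for the existence of discrete
eigenvalues.
\end{abstract}

{\noindent\bf Keywords:} Maxwell operator, waveguides, essential spectrum, Weyl sequences,
TE and TM modes.

\tableofcontents

\section{Introduction and main results}

\subsection{Motivations and state of the art}

The essential spectrum of a waveguide describes the frequencies it can carry, and the eigenvalues
outside this set correspond to trapped modes. For the Dirichlet Laplacian, it has long been known
that a local bend preserves the former and may create the latter \cite{ES,GJ}. For Maxwell's
equations there is an additional obstacle. The kernel is infinite dimensional, so that even a
compactly supported change of the coefficients is not a relatively compact perturbation.

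For a straight homogeneous guide, the decomposition into transverse electric (TE) and transverse
magnetic (TM) modes is classical; see \cite[Chapter IX]{DL}, and \cite{Fil21} for Lipschitz
cross-sections. Filonov \cite{Fil19} treated matrix coefficients that are independent of the
longitudinal variable. He showed that, for a simply connected cross-section, the spectrum on
solenoidal fields is absolutely continuous and has exactly one gap. Perturbations of the
coefficients that vanish at infinity are studied in \cite{ABMW,BFMT}, where dissipation is allowed.
Among recent works, Pauly and Waurick \cite{PW} obtain a gap around the origin in bi-Lipschitz images
of rectangular cylinders, Bonnet-Ben Dhia, Chesnel and Fliss \cite{BCF} construct trapped modes in
guides with straight ends, and Ferraresso and Marletta \cite{FM} study horns and survey the subject.

Bent and twisted guides were analysed by Briet, Cassier, Ourmi\`eres-Bonafos and Zaccaron
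\cite{BCOZ}, whose theorems we prove again here. They take the spectrum of the constantly twisted
guide from \cite{Fil19}. They then compare two resolvents by a Birman--Schwinger factorization,
obtain compactness from Weber's embedding theorem \cite{Web}, and apply the meromorphic Fredholm
theorem once for each inclusion. Our purpose is to replace all of these steps, including the appeal
to \cite{Fil19}, by short direct arguments.

\subsection{The mathematical setting}\label{sec:setting}

\subsubsection{The waveguides}

We keep the hypotheses of \cite{BCOZ}. Let $\omega\subset\R^2$ be a bounded, simply connected
Lipschitz domain, with points $\by=(y_2,y_3)$. Put $b=\sup_{\by\in\omega}|\by|$ and
$\Omega_0=\R\times\omega$. Let $\gamma:\R\to\R^3$ be a $\mathscr C^2$ curve parametrized by arc
length, with curvature $\kappa=|\gamma''|$. Let $(\gamma',\be_2,\be_3)$ be a positively oriented
orthonormal $\mathscr C^1$ frame such that $\be_2'$ and $\be_3'$ are parallel to $\gamma'$. Given
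$\theta\in\mathscr C^1(\R)$, set
\[
\be_2^\theta=\cos\theta\,\be_2-\sin\theta\,\be_3,\qquad
\be_3^\theta=\sin\theta\,\be_2+\cos\theta\,\be_3,\qquad
\bk^\theta=(\gamma''\cdot\be_2^\theta,\ \gamma''\cdot\be_3^\theta),
\]
so that $|\bk^\theta|=\kappa$. The waveguide is $\Omega=\Phi(\Omega_0)$, where
\[
\Phi(s,\by)=\gamma(s)+y_2\,\be_2^\theta(s)+y_3\,\be_3^\theta(s).
\]
We always assume that $\Phi$ is injective, that $b\|\kappa\|_{L^\infty}<1$, and that for some
$\beta\in\R$
\begin{equation}\label{eq:hyp}
\kappa(s)\to0\quad\text{and}\quad\theta'(s)\to\beta\qquad\text{as }|s|\to\infty.
\end{equation}
The choice $\gamma(s)=(s,0,0)$, $\theta(s)=\beta s$ gives the constantly twisted guide
$\Omega_\beta$.

\subsubsection{The Maxwell operator}

On an open set $\mathscr O\subset\R^3$, let $H(\curl,\mathscr O)$ be the space of $L^2$ fields with
$L^2$ curl, and $H_0(\curl,\mathscr O)$ the closure of the test fields in this space. The
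realizations of $\curl$ on these two domains are adjoint to each other. Hence, for constants
$\varepsilon_0,\mu_0>0$, the operator
\[
\cA(\bE,\bH)=\big(\rmi\varepsilon_0^{-1}\curl\bH,\ -\rmi\mu_0^{-1}\curl\bE\big),\qquad
D(\cA)=H_0(\curl,\Omega)\times H(\curl,\Omega),
\]
is self-adjoint in $L^2(\Omega)^6$ with the squared norm $\varepsilon_0\|\bE\|^2+\mu_0\|\bH\|^2$.
We write $\cA_\beta$ for this operator on $\Omega_\beta$, and $c=(\varepsilon_0\mu_0)^{-1/2}$.

\subsection{Main results}

Let $\lambda_2^N(\omega)$ be the smallest positive eigenvalue of the Neumann Laplacian on $\omega$.
The main theorem is the following.

\begin{Thm}[\cite{BCOZ}]\label{thm:ess}
Under the hypotheses of \S\ref{sec:setting}, there is $a_\beta>0$ such that
\[
\sess(\cA)=\sess(\cA_\beta)=(-\infty,-a_\beta]\cup\{0\}\cup[a_\beta,+\infty).
\]
For $\beta=0$ the threshold is $a_0=c\sqrt{\lambda_2^N(\omega)}$.
\end{Thm}

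After straightening, $\cA$ becomes $cB^{-1}M$, where $M$ is the Maxwell operator of the empty
straight guide and $B$ is a positive matrix weight. Neither the domain nor the kernel of $B^{-1}M$
depends on $B$, and we use this twice.

First, the distance from $0$ to the rest of the spectrum is the best constant in an inequality that
survives a change of weight. For the fibers of the twisted guide, this distance is therefore
positive and tends to infinity with the wave number. The intermediate value theorem then gives the
two half-lines.

Second, one integration by parts shows that a Weyl sequence at a non-zero frequency escapes to
infinity, where the weights of $\cA$ and $\cA_\beta$ cannot be told apart. This is the mechanism of
the div--curl lemma of Murat and Tartar \cite{Mur}. It requires compactness only for $M$, and there
Rellich's theorem on an interval is enough.

For completeness we also prove the other theorem of \cite{BCOZ}. Let $\psi$ be a normalized Neumann
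eigenfunction for $\lambda_2^N(\omega)$ and $\mathbf n$ the outer unit normal to $\omega$. When
$\kappa\in L^1(\R)$, put
\[
\bX=\int_{\partial\omega}|\psi|^2\,\mathbf n\,\rmd\sigma=\int_\omega\nabla|\psi|^2\,\rmd\by,
\qquad \bY^\theta=\int_\R\bk^\theta\,\rmd s .
\]

\begin{Thm}[\cite{BCOZ}]\label{thm:disc}
Assume in addition that $\theta'\equiv0$, that $\kappa\in L^1(\R)$, and that
\begin{equation}\label{eq:crit}
\bX\cdot\bY^\theta>2\lambda_2^N(\omega)\,
\frac{b^2\|\kappa\|_{L^\infty}\|\kappa\|_{L^1}}{1-b\|\kappa\|_{L^\infty}}.
\end{equation}
Then the discrete spectrum of $\cA$ is non-empty and symmetric about the origin.
\end{Thm}

\begin{Rem}
Besides textbook facts on self-adjoint operators and scalar Sobolev spaces, we use one result
without proof. It is the Poincar\'e lemma: on a bounded, simply connected Lipschitz domain of
$\R^2$, a curl-free $L^2$ field is the gradient of an $H^1$ function
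\cite[Chapter I, Theorem 2.9]{GR}.
\end{Rem}

\subsection{Structure of the paper}

Section \ref{sec:frame} introduces the weighted operators and straightens the guide.
Theorem \ref{thm:ess} is proved in Section \ref{sec:ess}, and Theorem \ref{thm:disc} in
Section \ref{sec:disc}.

\section{Notations and functional framework}\label{sec:frame}

This section contains standard material. In \S\ref{sec:weights} we record the effect of a weight on
a self-adjoint operator, and in \S\ref{sec:piola} we turn the geometry into such a weight.

\subsection{Weighted operators}\label{sec:weights}

For a self-adjoint operator $T\neq0$, let
\[
\gap(T)=\inf\{|\lambda|:\lambda\in\sigma(T),\ \lambda\ne0\}
\]
be its reduced minimum modulus. By the spectral theorem, it is the largest constant such that
\begin{equation}\label{eq:gap}
\|Tu\|\ge\gap(T)\,\dist(u,\ker T)\qquad\text{for all }u\in D(T).
\end{equation}
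Let $B$ be a bounded positive operator with bounded inverse. Then $B^{-1}T$, with domain $D(T)$, is
self-adjoint for the equivalent inner product $(u,v)_B=(Bu,v)$, and has the same kernel as $T$.
With $\dist_B$ the distance for this inner product, we have
\[
\|B^{-1}Tu\|_B\ge\|B\|^{-1/2}\|Tu\|
\qquad\text{and}\qquad
\dist(u,\ker T)\ge\|B\|^{-1/2}\dist_B(u,\ker T).
\]
Together with \eqref{eq:gap}, this gives
\begin{equation}\label{eq:gapB}
\gap(B^{-1}T)\ge\|B\|^{-1}\gap(T).
\end{equation}

Let $M$ be the self-adjoint operator in the unweighted space $L^2(\Omega_0)^6$ given by
\[
M(\bE,\bH)=(\rmi\curl\bH,\,-\rmi\curl\bE),\qquad
D(M)=H_0(\curl,\Omega_0)\times H(\curl,\Omega_0).
\]
A \emph{weight} is a multiplication operator $B=\diag(B_1,B_2)$, where $B_1,B_2$ are measurable,
bounded and uniformly positive definite $3\times3$ matrix fields on $\Omega_0$. We write
$M_B=B^{-1}M$. This operator anticommutes with the unitary map $(\bE,\bH)\mapsto(\bE,-\bH)$, so its
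spectrum and its discrete spectrum are symmetric about $0$. Its kernel contains $(\nabla f,0)$ for
every test function $f$, so $0\in\sess(M_B)$.

\subsection{Straightening the guide by the Piola transform}\label{sec:piola}

Let $J$ be the Jacobian matrix of $\Phi$. Differentiating $\Phi$ gives $J=OL$, where $O$ is the
rotation with columns $\gamma',\be_2^\theta,\be_3^\theta$ and
\begin{equation}\label{eq:L}
L=\begin{pmatrix}h&0&0\\ \theta'y_3&1&0\\ -\theta'y_2&0&1\end{pmatrix},\qquad
h=1-\bk^\theta\cdot\by\ \ge\ 1-b\|\kappa\|_{L^\infty}>0.
\end{equation}
Thus $\Phi$ is a $\mathscr C^1$ diffeomorphism, and $J$ and $J^{-1}$ are bounded. As in
\cite{BCOZ}, we start with the usual change of variables.

\begin{Pro}\label{pro:piola}
The operator $\cA$ is unitarily equivalent to $cM_B$, where $B=\diag(W,W)$ and
$W=(\det J)(J^\top J)^{-1}=h\,(L^\top L)^{-1}$.
\end{Pro}

\begin{proof}[Proof of Proposition \ref{pro:piola}]
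Put $\mathscr P\bv=J^\top(\bv\circ\Phi)=\sum_k(v_k\circ\Phi)\nabla\Phi_k$. Then
\[
(W\mathscr P\bv,\mathscr P\bv)_{L^2(\Omega_0)}=\|\bv\|^2_{L^2(\Omega)},\qquad
\curl\mathscr P\bv=W\mathscr P\curl\bv .
\]
The first identity is the change of variables formula. For smooth $\bv$, the second follows from
$J^\top x\times J^\top x'=(\det J)J^{-1}(x\times x')$ and from
$\curl(f_1\nabla f_2)=\nabla f_1\times\nabla f_2$, which holds in distributions for
$f_1,f_2\in\mathscr C^1$. Local mollification extends it to $H(\curl,\Omega)$. The same applies to
$\Phi^{-1}$, so $\mathscr P$ is an isomorphism between the spaces $H(\curl)$. Since
$\mathscr P^{\pm1}$ preserve compact supports, it is also one between the spaces $H_0(\curl)$. The
required unitary map is
$(\bE,\bH)\mapsto(\sqrt{\varepsilon_0}\,\mathscr P\bE,\sqrt{\mu_0}\,\mathscr P\bH)$.
\end{proof}

\section{Essential spectrum}\label{sec:ess}

We compute $M$ in \S\ref{sec:straight} and treat weights independent of $s$ in
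\S\ref{sec:twisted}. The proof of Theorem \ref{thm:ess} is completed in \S\ref{sec:general}.

\subsection{The case of the straight waveguide}\label{sec:straight}

Merge the Dirichlet eigenvalues and the positive Neumann eigenvalues of $\omega$, with their
multiplicities, into one sequence $(m_j^2)_{j\ge1}$, where $0<m_1\le m_2\le\dots\to\infty$. The next
lemma is the TE/TM decomposition.

\begin{Lem}\label{lem:modes}
There is an orthonormal basis of $L^2(\omega)^6$, identifying this space with
$\bbC\oplus\bigoplus_{j\ge1}\bbC^3$, in which the Fourier transform in $s$ turns $M$ into the direct
integral over $\xi\in\R$ of
\begin{equation}\label{eq:fibers}
M(\xi)=0\oplus\bigoplus_{j\ge1}M_j(\xi),\qquad
M_j(\xi)=\begin{pmatrix}0&0&m_j\\0&0&\rmi\xi\\ m_j&-\rmi\xi&0\end{pmatrix}.
\end{equation}
The eigenvalues of $M_j(\xi)$ are $0$ and $\pm(m_j^2+\xi^2)^{1/2}$. Moreover,
$m_1^2=\lambda_2^N(\omega)$.
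\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:modes}]
{\bf Step 1: the basis.} Let $\bt=(1,0,0)$, and regard plane vectors as vectors orthogonal to $\bt$.
Choose orthonormal bases of Dirichlet and of Neumann eigenfunctions in $L^2(\omega)$. To each such
function $f$ with eigenvalue $m^2>0$, attach the fields
\[
\bp=f\,\bt,\qquad \bq=m^{-1}\nabla f,\qquad \br=\bt\times\bq .
\]
The Dirichlet $\bq$'s form an orthonormal basis of $\nabla H^1_0(\omega)$. The orthogonal complement
of this space in $L^2(\omega)^2$ consists of the divergence-free fields. By the Poincar\'e lemma it
equals $\bt\times\nabla H^1(\omega)$, of which the Neumann $\br$'s form an orthonormal basis. So the
Dirichlet $\bq$'s and the Neumann $\br$'s are an orthonormal basis of $L^2(\omega)^2$. Rotating by a
right angle, so are the Dirichlet $\br$'s and the Neumann $\bq$'s. Hence $L^2(\omega)^6$ is the
orthogonal sum of the line spanned by $(0,\bt)$ and of the three-dimensional spaces of fields
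\begin{equation}\label{eq:blocks}
(\alpha_1\bp+\alpha_2\bq,\ \rmi\alpha_3\br)\quad\text{($f$ Dirichlet)},\qquad
(-\rmi\alpha_3\br,\ \alpha_1\bp+\alpha_2\bq)\quad\text{($f$ Neumann)},
\end{equation}
with orthonormal coordinates $(\alpha_1,\alpha_2,\alpha_3)$.

\medskip\noindent
{\bf Step 2: the action of $M$.} Let $\alpha=\alpha(s)\in\mathscr C_c^\infty(\R)$. Since
$\curl(\bt\times\bq)=(\Div\bq)\,\bt=-m\bp$, we have
\begin{equation}\label{eq:curls}
\curl(\alpha\bp)=-m\alpha\br,\qquad
\curl(\alpha\bq)=\alpha'\br,\qquad
\curl(\alpha\br)=-m\alpha\bp-\alpha'\bq .
\end{equation}
In the Dirichlet case, $f$ is an $H^1$ limit of test functions, so
$\alpha\bp,\alpha\bq\in H_0(\curl,\Omega_0)$. In the Neumann case, $\bq$ lies in the domain of the
adjoint of $\nabla|_{H^1(\omega)}$, and this adjoint is the closure of $-\Div$ on test fields. So
$\bq$ is a limit of test fields in the graph norm of $\Div$, which gives
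$\alpha\br\in H_0(\curl,\Omega_0)$.

The fields \eqref{eq:blocks} with coefficients in $\mathscr C_c^\infty(\R)$ therefore belong to
$D(M)$. By \eqref{eq:curls}, $M$ acts on both kinds by
\[
(\alpha_1,\alpha_2,\alpha_3)\longmapsto(m\alpha_3,\ \alpha_3',\ m\alpha_1-\alpha_2'),
\]
whose symbol is the matrix in \eqref{eq:fibers}. Also $M(0,\alpha\bt)=0$. Finite sums of these
fields form a core for the self-adjoint operator defined by \eqref{eq:fibers}: truncate in $j$ and
in $\xi$, and use the density of $\mathscr C_c^\infty(\R)$ in $H^1(\R)$. Thus $M$ extends that
operator and, being self-adjoint, equals it. The characteristic polynomial of $M_j(\xi)$ is
$\lambda(\lambda^2-m_j^2-\xi^2)$.

\medskip\noindent
{\bf Step 3: the value of $m_1$.} We need P\'olya's inequality $\lambda_2^N(\omega)\le m^2$, where
$m^2$ is the first Dirichlet eigenvalue \cite{Pol}, and we recall the argument of \cite{Fil05}. Let
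$f$ be a real Dirichlet eigenfunction for $m^2$. The form $(\nabla v,\nabla w)-m^2(v,w)$ vanishes
whenever $v,w\in\{f,e^{\rmi my_2}\}$. These two functions span a two-dimensional subspace of
$H^1(\omega)$, so the min-max principle gives the inequality.
\end{proof}

\subsection{The case of a constant twist}\label{sec:twisted}

The following statement is the part of Filonov's theorem \cite{Fil19} that we need. Its proof uses
no compactness.

\begin{Pro}\label{pro:twisted}
If the weight $B$ does not depend on $s$, there is $a>0$ such that
\[
\sigma(M_B)=\sess(M_B)=(-\infty,-a]\cup\{0\}\cup[a,+\infty).
\]
If $B$ is the identity, then $a=m_1$.
\end{Pro}

\begin{proof}[Proof of Proposition \ref{pro:twisted}]
The Fourier transform in $s$ commutes with $B$. So $M_B$ is the direct integral of the operators
$T(\xi)=B^{-1}M(\xi)$, which are self-adjoint in $L^2(\omega)^6$ weighted by $B$. By
\eqref{eq:fibers}, they have a common domain and $\|T(\xi)-T(\eta)\|\le K|\xi-\eta|$ for some
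constant $K$. Hence \cite[Theorem V.4.10]{Kato}
\begin{equation}\label{eq:lip}
\dist\big(\lambda,\sigma(T(\eta))\big)\le K|\xi-\eta|\qquad\text{for all }\lambda\in\sigma(T(\xi)).
\end{equation}
A point lies in the spectrum of a direct integral exactly when each of its neighbourhoods meets the
spectra of a set of fibers of positive measure \cite[Theorem XIII.85]{RS}. With \eqref{eq:lip}, this
gives
\begin{equation}\label{eq:union}
\sigma(M_B)=\overline{\textstyle\bigcup_{\xi\in\R}\sigma(T(\xi))}.
\end{equation}

Put $g(\xi)=\gap(T(\xi))$. By \eqref{eq:gapB} and Lemma \ref{lem:modes},
\[
g(\xi)\ge\|B\|^{-1}(m_1^2+\xi^2)^{1/2},
\]
with equality if $B$ is the identity. At least one of $\pm g(\xi)$ lies in $\sigma(T(\xi))$. If
$K|\xi-\eta|<m_1/\|B\|$, the nearby point of $\sigma(T(\eta))$ given by \eqref{eq:lip} cannot be $0$,
so $g(\eta)\le g(\xi)+K|\xi-\eta|$. Exchanging $\xi$ and $\eta$ shows that $g$ is continuous.

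As $g$ is positive and tends to $+\infty$ when $|\xi|\to\infty$, its range is $[a,+\infty)$ with
$a=\min g>0$. By \eqref{eq:union} and symmetry, $\sigma(M_B)$ contains every real $\lambda$ with
$|\lambda|\ge a$, and none with $0<|\lambda|<a$. The half-lines have no isolated points and
$0\in\sess(M_B)$, so the whole spectrum is essential.
\end{proof}

\subsection{The general case}\label{sec:general}

It remains to show that only the behaviour of the weight at infinity matters.

\begin{Pro}\label{pro:stable}
Let $B,\widetilde B$ be weights such that $B-\widetilde B\to0$ as $|s|\to\infty$, uniformly in $\by$.
Then $\sess(M_B)=\sess(M_{\widetilde B})$.
\end{Pro}

The proof needs one lemma. Let $\Pi$ be the orthogonal projection onto $(\ker M)^\perp$ in the
\emph{unweighted} space, and let $C_R=(-R,R)\times\omega$. Local compactness of such a projection is
also used in \cite{BFMT}, where it comes from the Maxwell compactness theorem. Here it can be read
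off from \eqref{eq:fibers}.

\begin{Lem}\label{lem:compact}
Let $u_n\in D(M)$ tend weakly to $0$, with $Mu_n$ bounded. Then $\|\Pi u_n\|_{L^2(C_R)}\to0$ for
every $R>0$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
In the basis of Lemma \ref{lem:modes}, $\Pi u_n$ has no component along $(0,\bt)$. Its other
components $v_{n,j}\in L^2(\R)^3$ satisfy $\hat v_{n,j}(\xi)\perp\ker M_j(\xi)$ for almost every
$\xi$. Hence
\[
\|Mu_n\|^2=\|M\Pi u_n\|^2=\sum_{j\ge1}\int_\R(m_j^2+\xi^2)\,|\hat v_{n,j}(\xi)|^2\,\rmd\xi .
\]
For fixed $j$, the weakly null sequence $(v_{n,j})_n$ is thus bounded in $H^1(\R)^3$, and tends to
$0$ in $L^2(-R,R)^3$ by Rellich's theorem. The tail
$\sum_{j\ge k}\|v_{n,j}\|^2\le m_k^{-2}\|Mu_n\|^2$ tends to $0$ as $k\to\infty$, uniformly in $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:stable}]
Both sets contain $0$. Let $\lambda\in\sess(M_B)\setminus\{0\}$. The weighted and unweighted norms
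are equivalent, so Weyl's criterion gives $u_n\in D(M)$ with
\begin{equation}\label{eq:weyl}
\|u_n\|=1,\qquad u_n\rightharpoonup0,\qquad (M-\lambda B)u_n\to0.
\end{equation}
In particular $Mu_n$ is bounded. Let $\chi=\chi(s)\ge0$ belong to $\mathscr C_c^\infty(\R)$. By the
product rule, $\chi u_n\in D(M)$, and $M(\chi u_n)$ is bounded in $L^2$ and vanishes outside a fixed
cylinder $C_R$. Since $Mu_n=M\Pi u_n$, Lemma \ref{lem:compact} gives
\[
\lambda\,(Bu_n,\chi u_n)=(Mu_n,\chi u_n)+o(1)=\big(\Pi u_n,M(\chi u_n)\big)+o(1)\longrightarrow0 .
\]
As $\lambda\ne0$, $B$ is uniformly positive and $\chi$ is arbitrary, $u_n\to0$ in $L^2(C_R)$ for
every $R$. Therefore
\[
\limsup_{n\to\infty}\|(B-\widetilde B)u_n\|\le\|B-\widetilde B\|_{L^\infty(\Omega_0\setminus C_R)},
\]
and the right-hand side tends to $0$ as $R\to\infty$. So \eqref{eq:weyl} also holds with
$\widetilde B$ in place of $B$, and $\lambda\in\sess(M_{\widetilde B})$. Exchanging the two weights
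gives the other inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ess}]
By Proposition \ref{pro:piola}, $\cA$ and $\cA_\beta$ are unitarily equivalent to $cM_B$ and
$cM_{B_\beta}$, where $B_\beta$ is obtained by setting $h=1$ and $\theta'=\beta$ in \eqref{eq:L}. By
\eqref{eq:hyp}, $B-B_\beta\to0$ as $|s|\to\infty$, uniformly in $\by$. So
$\sess(\cA)=\sess(\cA_\beta)$ by Proposition \ref{pro:stable}. The weight $B_\beta$ does not depend
on $s$, so Proposition \ref{pro:twisted} shows that this set has the stated form, with $a_\beta=ca$.
For $\beta=0$ this weight is the identity, and $a_0=cm_1=c\sqrt{\lambda_2^N(\omega)}$.
\end{proof}

\begin{Rem}
Applied to $M$ itself, \eqref{eq:gapB} gives $\gap(\cA)\ge a_0/\|W\|_{L^\infty}$. Thus $0$ is isolated
in $\sigma(\cA)$ for all the guides considered here. This fact is obtained in \cite{BCOZ} under a
smallness condition on the deformation; compare the closed range results of \cite{PW}.
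\end{Rem}

\section{Discrete eigenvalues}\label{sec:disc}

We now prove Theorem \ref{thm:disc}. The trial field is the one of \cite{BCOZ}. There it is made
solenoidal by solving an auxiliary boundary value problem. In view of \eqref{eq:gap} we only need a
lower bound for its distance to the kernel, and this comes from completing a square.

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Here $\beta=0$ and $W^{-1}=\diag(h,h^{-1},h^{-1})$. Write $m=m_1$. By Theorem \ref{thm:ess} and the
symmetry noted in \S\ref{sec:weights}, it suffices to show that $\gap(M_B)<m$.

Let $\bp,\bq,\br$ be attached to $f=\psi$. Take $\varphi\in\mathscr C_c^\infty(\R)$ with
$0\le\varphi\le1$, and put $u=(\varphi\br,0)\in D(M)$. By \eqref{eq:curls},
\[
\|M_Bu\|_B^2=(B^{-1}Mu,Mu)=\int_{\Omega_0}\Big(h\,m^2\varphi^2|\psi|^2+h^{-1}(\varphi')^2|\bq|^2\Big),
\]
and $u=M(0,\rmi m^{-1}\varphi\bp)$ is orthogonal to $\ker M$. For $z\in\ker M$, expanding
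$\|u-z-B^{-1}u\|_B^2\ge0$ thus gives $\|u-z\|_B^2\ge2\|u\|^2-(B^{-1}u,u)$. Since
$2-h^{-1}=h-h^{-1}(1-h)^2$, we obtain
\[
m^2\dist_B(u,\ker M)^2\ge\int_{\Omega_0}\varphi^2\Big(h-\frac{(\bk^\theta\cdot\by)^2}{h}\Big)|\nabla\psi|^2 .
\]
For fixed $s$, test the Neumann eigenvalue equation against $h\psi$ and take real parts. As
$\nabla_{\by}h=-\bk^\theta$, this gives
\[
\int_\omega h\big(m^2|\psi|^2-|\nabla\psi|^2\big)\,\rmd\by
=\frac12\int_\omega\nabla_{\by}h\cdot\nabla|\psi|^2\,\rmd\by=-\frac12\,\bk^\theta\cdot\bX .
\]
Combining the last three displays with $\|\nabla\psi\|_{L^2(\omega)}=m$, we find
\[
\|M_Bu\|_B^2-m^2\dist_B(u,\ker M)^2
\le-\frac12\,\bX\cdot\int_\R\varphi^2\bk^\theta\,\rmd s
+\frac{m^2b^2\|\kappa\|_{L^\infty}\|\kappa\|_{L^1}+\|\varphi'\|_{L^2}^2}{1-b\|\kappa\|_{L^\infty}} .
\]
Choose $\varphi$ with $\varphi(0)=1$ and replace it by $\varphi(\cdot/n)$. As $n\to\infty$, the norm
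of the derivative tends to $0$ and the integral tends to $\bY^\theta$. By \eqref{eq:crit}, the
right-hand side is negative for large $n$. Then \eqref{eq:gap}, applied to $M_B$, gives
$\gap(M_B)<m$.
\end{proof}

\end{document}
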